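\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calFtilde}{\tilde{\mathcal{F}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lexp}[2]{{}^{#1}{#2}}

\title{Fusion systems of blocks under extension of scalars: a short proof\footnote{{\bf MR Subject Classification:} 20C20. {\bf Keywords:} Blocks of finite groups; Brauer pairs; fusion systems; Frobenius map}}
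\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
\noindent
Boltje, Karag\"uzel and Y\i lmaz showed that, on passing from a field of characteristic $p>0$ to a subfield over which it is finite and Galois, the fusion system of a block grows by just one generator, an automorphism of the defect group. We give a short proof of their theorem in which a single Frobenius map takes the place of the Galois group. From block theory it needs only the uniqueness of subpairs and the conjugacy of maximal Brauer pairs, and it applies to every field extension.
\end{abstract}


\section{Introduction}\label{sec intro}

Let $G$ be a finite group and let $L/K$ be an extension of fields of characteristic $p>0$. Fix a block idempotent $b$ of $LG$ and a maximal $b$-Brauer pair $(P,e)$. There are unique block idempotents $\tilde b$ of $KG$ and $\tilde e$ of $KC_G(P)$ with $b\tilde b=b$ and $e\tilde e=e$, and these data give two fusion systems over $P$,
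\begin{equation*}
  \calF:=\calF_{(P,e)}(LGb)\quad\text{and}\quad \calFtilde:=\calF_{(P,\tilde e)}(KG\tilde b)\,.
\end{equation*}
For finite Galois extensions, Boltje, Karag\"uzel and Y\i lmaz proved in \cite[Theorem~5.2]{BKY} that $\calFtilde=\langle\calF,\sigma\rangle$ for a single automorphism $\sigma$ of $P$, and that each morphism of $\calFtilde$ is the composite, in either order, of a morphism of $\calF$ and a power of $\sigma$. We know of no other proof in the literature. The Main Theorem~\ref{thm main} below is their theorem with no hypothesis on $L/K$. No result of \cite{BKY} is used in its proof.

The argument in \cite{BKY} compares the defect groups over the two fields, and it compares the two inclusion relations by decomposing primitive idempotents of $(KG)^P$ in $(LG)^P$. It then computes the four Goursat invariants of the stabilizer of $(P,e)$ in $G\times\mathrm{Gal}(L/K)$, and uses Galois theory to see that the resulting quotient $N_G(P,\tilde e)/N_G(P,e)$ is cyclic. We replace these steps by three observations.

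\smallskip
(1) The block idempotents over $K$ are the orbit sums of one permutation $\tau$ of the block idempotents over $L$, given by raising coefficients to a suitable power (Proposition~\ref{prop tau}). So the group that acts is cyclic from the outset.

\smallskip
(2) One multiplication of central idempotents shows that normal inclusions of Brauer pairs descend from $L$ to $K$. The uniqueness of subpairs then completes the comparison of the two posets, maximal elements included (Proposition~\ref{prop order} and Corollary~\ref{cor inclusion}).

\smallskip
(3) The first power of $\tau$ that fixes $b$ moves $(P,e)$ in the same way as some element $s\in G$. This gives one inclusion of Brauer pairs, (\ref{eqn key}) below, from which we read off both the cyclicity of $N_G(P,\tilde e)/N_G(P,e)$ and the two factorizations.

\smallskip
Several ideas are taken from earlier work. In the Galois case, Proposition~\ref{prop order} is \cite[Proposition~4.2]{BKY}, and only its proof is different here. The Frattini argument based on the conjugacy of maximal Brauer pairs is also used in \cite{BKY}, as is the fact that the coefficients of a block idempotent lie in a finite field. The action of the Frobenius map on blocks and Brauer pairs is standard, see for instance \cite{Kessar}. In Section~\ref{sec consequences}, which the Main Theorem does not depend on, we recover the formula from \cite{BKY} for the order of $N_G(P,\tilde e)/N_G(P,e)$.

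\begin{notation}
Throughout, $G$ is a finite group and $p$ is a prime. Conjugation $u\mapsto gug^{-1}$ by $g\in G$ is written as $c_g$ or as $u\mapsto\lexp{g}{u}$, both on $G$ and on its group algebras. If $G$ acts on a set $X$, then $X^H$ is the set of fixed points of a subgroup $H$, and $N_G(x)$ is the stabilizer of $x\in X$. References to \cite{BKY} follow the numbering of the arXiv version.
\end{notation}


\section{Brauer pairs and fusion systems of blocks}\label{sec Brauer pairs}

In this section $k$ is any field of characteristic $p$. We collect the standard definitions and the two facts that will be quoted.

A {\em block idempotent} of $kH$, for $H\le G$, is a primitive idempotent of $Z(kH)$. The idempotents of $Z(kH)$ are exactly the sums of distinct block idempotents, so they are finite in number. For a $p$-subgroup $R$ of $G$, deleting all terms outside $C_G(R)$ defines an algebra homomorphism $\Br_R\colon(kG)^R\to kC_G(R)$.

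A {\em $kG$-Brauer pair} is a pair $(Q,f)$, where $Q$ is a $p$-subgroup of $G$ and $f$ is a block idempotent of $kC_G(Q)$. Under conjugation these pairs form a finite $G$-set $\BP(kG)$. One writes $(Q,f)\trianglelefteq(R,d)$ if
\begin{equation*}
  Q\trianglelefteq R\,,\qquad f\in(kG)^R\,,\qquad \Br_R(f)\,d=d\,.
\end{equation*}
The transitive closure $\le$ of $\trianglelefteq$ is a $G$-invariant partial order on $\BP(kG)$. This is the inclusion of Alperin and Brou\'e \cite{AB}. By \cite[Proposition~IV.2.14]{AKO} it agrees with the relation defined through primitive idempotents, which is the one used in \cite{BKY}. If $b$ is a block idempotent of $kG$, a {\em $b$-Brauer pair} is an element $x\in\BP(kG)$ with $(\{1\},b)\le x$.

\begin{theorem}\label{thm AB}
{\rm (\cite[Theorems~3.4 and 3.10]{AB})}

\smallskip
{\rm (a)} Given $y=(R,d)\in\BP(kG)$ and $Q\le R$, exactly one Brauer pair $y_Q\le y$ has first component $Q$.

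\smallskip
{\rm (b)} For each block idempotent $b$ of $kG$, the group $G$ acts transitively on the maximal $b$-Brauer pairs.
\end{theorem}

Both statements hold over every field of characteristic $p$. See \cite[Section~6.3]{Linckelmann}, or \cite[Theorems~IV.2.10 and IV.2.20]{AKO}, whose proofs do not use that $k$ is algebraically closed.

A {\em fusion system} over a finite $p$-group $P$ is a category whose objects are the subgroups of $P$ and whose morphisms are injective group homomorphisms. It must contain all homomorphisms induced by conjugation in $P$ and, with each morphism, the induced isomorphism onto the image and its inverse. Saturation is not required. For $\sigma\in\Aut(P)$, the smallest fusion system over $P$ containing a fusion system $\calF$ and $\sigma$ is denoted by $\langle\calF,\sigma\rangle$.

\begin{definition}\label{def fusion}
Let $b$ be a block idempotent of $kG$ and let $\omega=(P,e)$ be a maximal $b$-Brauer pair. The fusion system $\calF_\omega(kGb)$ over $P$ has as morphisms $Q\to R$ the maps $c_g$, for $g\in G$ with
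\begin{equation*}
  \lexp{g}{Q}\le R\quad\text{and}\quad\lexp{g}{\omega_Q}\le\omega\,.
\end{equation*}
By Theorem~\ref{thm AB}(a), this is equivalent to the usual condition $\lexp{g}{\omega_Q}\le\omega_R$.
\end{definition}


\section{Extension of scalars}\label{sec scalars}

From now on $L/K$ is an arbitrary extension of fields of characteristic $p$.

\begin{proposition}\label{prop tau}
There is a power $q$ of $p$ such that the ring endomorphism
\begin{equation*}
  \tau\colon LG\to LG\,,\quad \sum_{g\in G}a_g\,g\mapsto\sum_{g\in G}a_g^{\,q}\,g\,,
\end{equation*}
has the following property for every $H\le G$: it permutes the block idempotents of $LH$, and the sums over its orbits are precisely the block idempotents of $KH$.
\end{proposition}

\begin{proof}
Raising coefficients to the $p$-th power is an injective ring endomorphism of each $Z(LH)$. It therefore permutes the finitely many idempotents of $Z(LH)$ and, being multiplicative, also the primitive ones. Its $n$-th iterate fixes all these idempotents, for all $H$, for some $n\ge1$. Their coefficients thus lie in the finite field $\FF:=\{a\in L\mid a^{p^n}=a\}$.

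Set $q:=|\FF\cap K|$. An element $a\in\FF$ belongs to $K$ if and only if $a^q=a$. Hence the idempotents of $Z(KH)=Z(LH)\cap KH$ are the $\tau$-fixed idempotents of $Z(LH)$, that is, the sums over $\tau$-stable sets of block idempotents of $LH$. The primitive ones among them are the sums over single orbits.
\end{proof}

We fix this $\tau$. For a block idempotent $f$ of $LH$, let $\tilde f$ be the sum over its $\tau$-orbit. It is the only block idempotent of $KH$ with $f\tilde f=f$, so for a finite Galois extension our notation agrees with that of \cite{BKY}. For $x=(Q,f)\in\BP(LG)$ put
\begin{equation*}
  \tau x:=(Q,\tau(f))\in\BP(LG)\quad\text{and}\quad \tilde x:=(Q,\tilde f)\in\BP(KG)\,.
\end{equation*}
The ring endomorphism $\tau$ commutes with conjugation and with the maps $\Br_R$. So it induces an automorphism of the finite poset $\BP(LG)$ that commutes with the action of $G$, and negative powers of $\tau$ will refer to this automorphism. By Proposition~\ref{prop tau}, the map $x\mapsto\tilde x$ is a $G$-equivariant surjection $\BP(LG)\to\BP(KG)$ whose fibres are the $\tau$-orbits.

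\begin{proposition}\label{prop order}
Let $x,y\in\BP(LG)$. Then $\tilde x\le\tilde y$ if and only if $x\le\tau^ny$ for some $n\in\ZZ$.
\end{proposition}

\begin{proof}
Suppose that $(Q,f)\trianglelefteq(R,d)$ in $\BP(LG)$. Then $\tilde f$ is $R$-stable, because $f$ is, and
\begin{equation*}
  \Br_R(\tilde f)\,d=\Br_R(\tilde f)\,\Br_R(f)\,d=\Br_R(f)\,d=d\,.
\end{equation*}
As $\tau$ fixes $\Br_R(\tilde f)$, summing over the $\tau$-orbit of $d$ gives $\Br_R(\tilde f)\,\tilde d=\tilde d$. Thus $(Q,\tilde f)\trianglelefteq(R,\tilde d)$. Consequently $x\mapsto\tilde x$ preserves $\le$, which proves the `if' part.

Conversely, let $\tilde x\le\tilde y$ and let $Q$ be the first component of $x$. We have just seen that $\widetilde{y_Q}\le\tilde y$, so $\widetilde{y_Q}=\tilde x$ by Theorem~\ref{thm AB}(a). Hence $x=\tau^ny_Q\le\tau^ny$ for some $n$.
\end{proof}

\begin{corollary}\label{cor inclusion}
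Let $b$ be a block idempotent of $LG$ and let $\omega=(P,e)$ be a maximal $b$-Brauer pair. Then $\tilde\omega$ is a maximal $\tilde b$-Brauer pair, $\widetilde{\omega_Q}=\tilde\omega_Q$ for all $Q\le P$, and $\calF_\omega(LGb)\subseteq\calF_{\tilde\omega}(KG\tilde b)$.
\end{corollary}

\begin{proof}
If $\tilde\omega\le\tilde y$, then $\omega\le\tau^ny$ for some $n$, so $\omega=\tau^ny$ and $\tilde\omega=\tilde y$. Thus $\tilde\omega$ is maximal. The other assertions hold because $x\mapsto\tilde x$ preserves inclusion and conjugation.
\end{proof}


\section{The Main Theorem}\label{sec main}

Fix a block idempotent $b$ of $LG$ and a maximal $b$-Brauer pair $\omega=(P,e)$, and abbreviate
\begin{equation*}
  N:=N_G(P,e)\ \le\ \tilde N:=N_G(P,\tilde e)\,.
\end{equation*}
Let $m$ be the length of the $\tau$-orbit of $b$ and set $\rho:=\tau^m$. Since $\rho$ fixes $b$, the pair $\rho\omega$ is again a maximal $b$-Brauer pair. By Theorem~\ref{thm AB}(b) we can choose $s\in G$ with $\lexp{s}{\omega}=\rho\omega$. As $\rho$ commutes with the action of $G$, we have $\lexp{s^j}{\omega}=\rho^j\omega$ for all $j\in\ZZ$.

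\begin{proposition}\label{prop key}
{\rm (a)} If $Q\le P$ and $g\in G$ satisfy $\lexp{g}{\tilde\omega_Q}\le\tilde\omega$, then there is $j\in\ZZ$ with
\begin{equation}\label{eqn key}
  \lexp{g}{\omega_Q}\ \le\ \rho^j\omega\ =\ \lexp{s^j}{\omega}\,.
\end{equation}

{\rm (b)} $N$ is normal in $\tilde N$, and $\tilde N/N$ is cyclic with generator $sN$.
\end{proposition}

\begin{proof}
(a) Proposition~\ref{prop order} gives $\lexp{g}{\omega_Q}\le\tau^n\omega$ for some $n$. Both $(\{1\},b)$ and $(\{1\},\tau^nb)$ then lie below $\tau^n\omega$. By Theorem~\ref{thm AB}(a) they are equal, so $m$ divides $n$.

\smallskip
(b) From $\lexp{s}{\omega}=\rho\omega$ we get $s\in\tilde N$ and $sNs^{-1}=N_G(\rho\omega)=N$. If $g\in\tilde N$, then (a) with $Q=P$ gives $\lexp{g}{\omega}=\lexp{s^j}{\omega}$, that is, $g\in s^jN$. Hence $\tilde N=\langle s\rangle N$.
\end{proof}

For finite Galois extensions, the next theorem is \cite[Theorem~5.2]{BKY}. (In the arXiv version of that statement, $N_G(P,e)$ and $N_G(P,\tilde e)$ are interchanged by a misprint. The proof there uses them as we do.)

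\begin{theorem}\label{thm main}
Let $L/K$ be any extension of fields of characteristic $p>0$, let $b$ be a block idempotent of $LG$, and let $(P,e)$ be a maximal $b$-Brauer pair. Write $\calF:=\calF_{(P,e)}(LGb)$ and $\calFtilde:=\calF_{(P,\tilde e)}(KG\tilde b)$. Choose any $g_0\in N_G(P,\tilde e)$ whose coset generates the cyclic group $N_G(P,\tilde e)/N_G(P,e)$, and put $\sigma:=c_{g_0}\in\Aut(P)$. Then $\sigma\in\Aut_{\calFtilde}(P)$ and
\begin{equation*}
  \calFtilde=\langle\calF,\sigma\rangle\,.
\end{equation*}
Moreover, if $Q,R\le P$ and $\varphi\in\Hom_{\calFtilde}(Q,R)$, then
\begin{equation*}
  \varphi=\sigma^i|_{\sigma^{-i}(R)}\circ\psi=\psi'\circ\sigma^i|_Q
\end{equation*}
for some $i\in\ZZ$, $\psi\in\Hom_\calF(Q,\sigma^{-i}(R))$ and $\psi'\in\Hom_\calF(\sigma^i(Q),R)$.
\end{theorem}

\begin{proof}
Since $g_0$ fixes $\tilde\omega$, we have $\sigma\in\Aut_{\calFtilde}(P)$, and so $\langle\calF,\sigma\rangle\subseteq\calFtilde$ by Corollary~\ref{cor inclusion}. The opposite inclusion will follow from either factorization.

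Write $\varphi=c_g$ with $\lexp{g}{Q}\le R$ and $\lexp{g}{\tilde\omega_Q}\le\tilde\omega$, and take $j$ as in (\ref{eqn key}). Choose $i\in\ZZ$ such that $h:=g_0^i$ lies in $s^jN$. Then
\begin{equation*}
  \lexp{g}{\omega_Q}\ \le\ \rho^j\omega\ =\ \lexp{h}{\omega}\,.
\end{equation*}
Applying $h^{-1}$ gives $\lexp{h^{-1}g}{\omega_Q}\le\omega$, so $\psi:=c_{h^{-1}g}\colon Q\to\sigma^{-i}(R)$ belongs to $\calF$.

Next, the pair $\rho^{-j}(\lexp{h}{\omega_Q})$ lies below $\rho^{-j}(\lexp{h}{\omega})=\omega$, so it is equal to $\omega_{\sigma^i(Q)}$. Therefore $\lexp{gh^{-1}}{\omega_{\sigma^i(Q)}}=\rho^{-j}(\lexp{g}{\omega_Q})\le\omega$, and $\psi':=c_{gh^{-1}}\colon\sigma^i(Q)\to R$ belongs to $\calF$ as well.

The equations $g=h(h^{-1}g)=(gh^{-1})h$ now give the two factorizations.
\end{proof}


\section{Consequences of the Main Theorem}\label{sec consequences}

We keep the notation of Section~\ref{sec main}. The applications in \cite[Section~6]{BKY} use, besides the Main Theorem, the order of $\tilde N/N$. This too can be read off from $s$. For a block idempotent $f$ over $L$, let $K(f)$ be the field generated over $K$ by the coefficients of $f$. In the Galois case, the following is contained in \cite[Proposition~5.1 and the proof of Theorem~6.3]{BKY}.

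\begin{corollary}\label{cor index}
One has $K(b)\subseteq K(e)$. This is a cyclic Galois extension, and
\begin{equation*}
  [K(e):K(b)]=[\tilde N:N]=[\Aut_{\calFtilde}(P):\Aut_\calF(P)]\,.
\end{equation*}
In particular, $\Aut_P(P)$ is a Sylow $p$-subgroup of $\Aut_{\calFtilde}(P)$ if and only if it is a Sylow $p$-subgroup of $\Aut_\calF(P)$ and $[K(e):K(b)]$ is prime to $p$.
\end{corollary}

\begin{proof}
Let $l$ be the length of the $\tau$-orbit of $e$. Since $\tau^l$ fixes $\omega$, it fixes $b$ by Theorem~\ref{thm AB}(a), so $m$ divides $l$. We have $s^j\in N$ if and only if $\tau^{mj}e=e$. Thus $[\tilde N:N]=l/m$.

Let $\FF$ and $\FF_q=\FF\cap K$ be as in the proof of Proposition~\ref{prop tau}. Over $\FF_q$, the coefficients of $b$ and of $e$ generate the subfields $\FF_{q^m}\subseteq\FF_{q^l}$ of $\FF$. Both are cyclic Galois extensions of $\FF_q$ that meet $K$ in $\FF_q$. Hence their composites $K(b)\subseteq K(e)$ with $K$ are cyclic Galois extensions of $K$, of degrees $m$ and $l$. This gives the assertions on $K(e)/K(b)$ and the first equality. The rest follows from $\Aut_\calF(P)\cong N/C_G(P)$ and $\Aut_{\calFtilde}(P)\cong\tilde N/C_G(P)$.
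\end{proof}


\begin{thebibliography}{AKO11}

\bibitem[AB79]{AB}
  {\sc J.~Alperin, M.~Brou\'e:}
  Local methods in block theory.
  Ann.\ of Math.\ (2) {\bf 110} (1979), 143--157.

\bibitem[AKO11]{AKO}
  {\sc M.~Aschbacher, R.~Kessar, B.~Oliver:}
  Fusion systems in algebra and topology.
  London Math.\ Soc.\ Lecture Note Ser.\ 391, Cambridge University Press, 2011.

\bibitem[BKY20]{BKY}
  {\sc R.~Boltje, \c{C}.~Karag\"uzel, D.~Y\i lmaz:}
  Fusion systems of blocks of finite groups over arbitrary fields.
  Pacific J.\ Math.\ {\bf 305} (2020), 29--41. arXiv:1909.06666.

\bibitem[K10]{Kessar}
  {\sc R.~Kessar:}
  On isotypies between Galois conjugate blocks.
  arXiv:1010.5115 (2010).

\bibitem[L18]{Linckelmann}
  {\sc M.~Linckelmann:}
  The block theory of finite group algebras, Vol.~II.
  London Math.\ Soc.\ Student Texts 92, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
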